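\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\cantor}{{}^{\nat}2}
\newcommand{\baire}{{}^{\nat}\nat}
\newcommand{\NF}{\mathcal{N}_F}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\setdef}{\;|\;}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}

\title[Eventually different families from K\H{o}nig's lemma]
{Closed maximal eventually different families from K\H{o}nig's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 03E05}
\keywords{maximal eventually different family, effectively closed, compact,
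K\H{o}nig's lemma}

\begin{document}

\begin{abstract}
We give a short proof of Schrittesser's theorem that $\prod_n F(n)$ contains
a perfect, effectively closed maximal eventually different family whenever
$F(n)$ tends to infinity. Instead of searching for a homogeneous set and
coding the outcome of the search, we cut a partial function into its levels
with respect to a fixed partial order, and use every level. Maximality then
follows from K\H{o}nig's lemma. One construction works for all $F$.
\end{abstract}

\maketitle

\section{Introduction}

\paragraph{A}
Horowitz and Shelah \cite{HS} discovered that a maximal eventually different
family can be Borel, in contrast to Mathias's theorem \cite{Mathias} that no
infinite mad family is analytic. They also announced that such a family can
be closed. Schrittesser constructed an effectively closed one, first in Baire
space \cite{S17} and then, answering a question of T\"ornquist, in products
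whose factors may be finite \cite{S18}. The purpose of this note is to give a
simpler proof of the latter result.

\begin{dfn}
For $F\colon\nat\to(\nat\setminus\{0\})\cup\{\infty\}$ let $\NF$ be the
subspace of Baire space consisting of all $g$ with $g(n)<F(n)$ for every $n$.
Two functions are \emph{eventually different} if they agree at only finitely
many arguments. A \emph{maximal eventually different family}, or \emph{medf},
in $\NF$ is a set of pairwise eventually different elements of $\NF$ which is
not contained in any larger such set.
\end{dfn}

\begin{thm}[Schrittesser \cite{S18}]\label{t.main}
Let $F\colon\nat\to(\nat\setminus\{0\})\cup\{\infty\}$ satisfy
$\lim_{n\to\infty}F(n)=\infty$. Then $\NF$ contains a perfect $\Pi^0_1(F)$
medf.
\end{thm}

The compactness criterion of \cite{S18} comes out of the same construction.

\begin{cor}[Schrittesser \cite{S18}]\label{c.compact}
Let $F\colon\nat\to(\nat\setminus\{0\})\cup\{\infty\}$ be arbitrary. Then
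$\NF$ contains a compact $\Pi^0_1(F)$ medf exactly when
$\{n\setdef F(n)<\infty\}$ is infinite.
\end{cor}

We keep the basic plan of \cite{HS}. One starts with functions which code the
initial segments of a real; these are pairwise eventually different. To catch
a given function $g$, one overwrites part of a code with a piece of $g$. The
pieces should have almost disjoint domains, and no piece may agree with a
code infinitely often. The second requirement is met by using antichains in a
partial order whose infinite chains lie on codes. Our order $\prec$ is a
variant of the one in \cite{S17,S18}, and the idea of making several attempts
for each $g$ is taken from \cite{S18}.

The effort in earlier proofs goes into finding a chain or an antichain and
keeping the family closed. In \cite{HS} the search uses a Borel version of
Ramsey's theorem. In \cite{S17} it is a $\Pi^0_3$ case distinction, and the
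resulting arithmetic family is made closed by repeatedly coding witnesses
into its members. In \cite{S18} the antichain is guessed by a second real,
subject to a self-coding condition which keeps different guesses almost
disjoint, and a dichotomy over nested residue classes produces either a good
guess or a usable chain. This is done for quickly growing $F$, and a further
construction handles the general case. A detailed account of the construction
from \cite{S18} is given by McDonald \cite{McDonald}. Recent generalizations
also select homogeneous sets; see \cite{Schembecker}, as well as \cite{HZZ}
and the work of He, Luo, Schrittesser and Zhang described there.

The new point here is that no search is needed. As in the usual proof of
Mirsky's theorem \cite{Mirsky}, we partition the relevant part of $g$ into
antichains according to height. These \emph{levels} are computable, so there
are no witnesses to code. They are disjoint, so all of them can be used at
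once, each on a different code. If some level is infinite, it catches $g$. If
none is, K\H{o}nig's lemma gives an infinite chain, and this chain survives
the overwriting precisely because the levels are finite. We also index the
family by Cantor space. This removes the growth condition on $F$, and with it
the further construction.

\medskip

\paragraph{B}
Functions, including partial ones, are identified with their graphs. Thus $f$
and $g$ are eventually different if and only if $f\cap g$ is finite. We
identify $n$ with $\{0,\dots,n-1\}$, write $\lh(s)$ for the length of a
sequence $s$, and write $v\bmod q$ for the remainder of $v$ in
$\{0,\dots,q-1\}$. For $y\in\cantor$, the sequence $0^k1y$ consists of $k$
zeros, a one, and then $y$. Every element of $\cantor$ other than the zero
sequence $\bar 0$ has this form for exactly one pair $(k,y)$.

When $F$ serves as an oracle, $\infty$ is represented by a special symbol.
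Recall that a subset of $\baire$ or of $\cantor\times\baire$ is $\Pi^0_1(F)$
if and only if it is the set $[T]$ of infinite branches of a tree $T$
computable from $F$ (see \cite{Moschovakis}). Apart from this normal form we
use only K\H{o}nig's lemma: an infinite, finitely branching tree of finite
sequences from a countable set has an infinite branch. We work in ZF.

\medskip

\paragraph{C}
Section~\ref{s.lemma} introduces codes and levels and proves the one lemma we
need about them. The family is defined, and Theorem~\ref{t.main} is proved,
in Section~\ref{s.main}. Section~\ref{s.cor} contains the proof of
Corollary~\ref{c.compact}, and Section~\ref{s.q} poses two questions.

\section{The main lemma}\label{s.lemma}

In this section and the next, fix $F$ as in Theorem~\ref{t.main}. Let
$\ell(n)$ be the largest $l\leq n$ with $2^l\leq F(n)$. The function $\ell$
is computable from $F$ and tends to infinity, though it need not be monotone.

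\begin{dfn}\label{d.levels}\leavevmode
\begin{enumerate}[(A)]
\item The \emph{code} of $x\in\cantor$ is the function $e_x\in\NF$ given by
\[
e_x(n)=\sum_{i<\ell(n)}x(i)\,2^i .
\]
\item Define a strict partial order on $\nat\times\nat$ by
\[
(m,u)\prec(n,v)\iff
m<n,\quad \ell(m)\leq\ell(n),\quad\text{and}\quad u=v\bmod 2^{\ell(m)}.
\]
\item Let $p\subseteq\nat\times\nat$. The \emph{height} in $p$ of a point
$a\in p$ is the largest $k$ for which there is a chain
$a_0\prec\dots\prec a_k=a$ of points of $p$. The \emph{level} $L_k(p)$ is the
set of points of height $k$ in $p$.
\end{enumerate}
\end{dfn}

If $(m,u)\prec(n,v)$, then $m<n$ and $u\leq v$. So heights exist, and
\begin{equation}\label{e.local}
\begin{minipage}{0.8\textwidth}
the height of $(n,v)$ in $p$ is at most $n$ and depends only on the finite
set $p\cap(\{0,\dots,n\}\times\{0,\dots,v\})$.
\end{minipage}
\end{equation}

\begin{lem}\label{l.main}
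Let $p\subseteq\nat\times\nat$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{i.level} $L_k(p)\cap e_x$ is finite for all $k\in\nat$ and
$x\in\cantor$.
\item\label{i.chain} If $p$ is infinite and all its levels are finite, then
$p\cap e_x$ is infinite for some $x\in\cantor$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{i.level} If $a\prec b$ are points of $p$, then $b$ has greater height
than $a$, so $L_k(p)$ is an antichain. On the other hand, since $\ell$ tends
to infinity, each point of $e_x$ is $\prec$-below all but finitely many
points of $e_x$.

\ref{i.chain} The chains $a_0\prec\dots\prec a_k$ with $a_i\in L_i(p)$ for
all $i\leq k$, together with the empty sequence, form a finitely branching
tree. The tree is infinite, because for each $a\in p$ it contains every
longest chain in $p$ ending in $a$. By K\H{o}nig's lemma there is an infinite
chain $(n_0,v_0)\prec(n_1,v_1)\prec\cdots$ in $p$. By the definition of
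$\prec$ we have $v_i<2^{\ell(n_i)}$, and if $t_i$ is the sequence of the
$\ell(n_i)$ binary digits of $v_i$, least significant first, then
$t_i\subseteq t_{i+1}$. Hence $x=\bigcup_i t_i$ is an element of $\cantor$
with $e_x(n_i)=v_i$ for all $i$.
\end{proof}

\section{Proof of the main theorem}\label{s.main}

Fix an infinite set $A\subseteq\nat$ computable from $F$. (For the theorem
$A=\nat$ will do; another choice is used in Section~\ref{s.cor}.) Fix also
bijections $\#\colon{}^{<\nat}2\to A$ and
$\langle\cdot,\cdot\rangle\colon\nat\times\nat\to\nat$ computable from $F$.
The sets
\[
B(y)=\{\#(y\res i)\setdef i\in\nat\}\qquad(y\in\cantor)
\]
are infinite, and $B(y)\cap B(y')$ is finite whenever $y\neq y'$.

\begin{dfn}\label{d.family}\leavevmode
\begin{enumerate}[(A)]
\item For $y\in\cantor$ let $p_y$ be the partial function
\[
p_y=\{(n,v)\setdef n\in B(y),\ v<F(n),\text{ and $v$ is least with }
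y(\langle n,v\rangle)=1\}.
\]
\item For $x=0^k1y$ let $r_x=L_k(p_y)$, and let $r_{\bar 0}=\emptyset$.
\item For $x\in\cantor$ define $f_x\in\NF$ by
\[
f_x(n)=\begin{cases}
r_x(n)&\text{if $n\in\dom(r_x)$,}\\
e_x(n)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{dfn}

We verify in four claims that $\mathcal E=\{f_x\setdef x\in\cantor\}$ is as
required.

\begin{claim}\label{c.ed}
If $x\neq x'$, then $f_x$ and $f_{x'}$ are eventually different.
\end{claim}

\begin{proof}
We have
\[
f_x\cap f_{x'}\subseteq
(e_x\cap e_{x'})\cup(r_x\cap e_{x'})\cup(e_x\cap r_{x'})\cup(r_x\cap r_{x'}).
\]
The first set on the right is finite since
$x\res\ell(n)\neq x'\res\ell(n)$ for all large $n$. The next two are finite
by Lemma~\ref{l.main}\ref{i.level}. For the last we may assume that $x=0^k1y$
and $x'=0^{k'}1y'$. If $y\neq y'$, it is finite because $B(y)\cap B(y')$ is
finite. If $y=y'$, then $k\neq k'$, and it is empty because distinct levels
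of $p_y$ are disjoint.
\end{proof}

\begin{claim}\label{c.max}
For every $g\in\NF$ there is $x\in\cantor$ such that $g\cap f_x$ is infinite.
Hence $\mathcal E$ is a medf.
\end{claim}

\begin{proof}
Let $y$ be the characteristic function of
$\{\langle n,g(n)\rangle\setdef n\in\nat\}$. Then $p_y=g\res B(y)$, which is
infinite. If some level $L_k(p_y)$ is infinite, take $x=0^k1y$; this level is
contained in both $g$ and $f_x$.

Otherwise Lemma~\ref{l.main}\ref{i.chain} gives an $x$ such that $g$ and
$e_x$ agree at infinitely many $n\in B(y)$. Now $r_x$ is either empty, or a
level of $p_y$ and therefore finite, or a subset of $p_{y'}$ for some
$y'\neq y$. In each case $\dom(r_x)\cap B(y)$ is finite. So $f_x$ agrees with
$e_x$ at all but finitely many $n\in B(y)$, and $g\cap f_x$ is infinite.
\end{proof}

\begin{claim}\label{c.closed}
$\mathcal E$ is $\Pi^0_1(F)$.
\end{claim}

\begin{proof}
Whether $(n,v)\in p_y$ is decidable uniformly from $y$ and $F$, directly from
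the definition. It follows by \eqref{e.local} that whether $(n,v)\in r_x$ is
decidable uniformly from $x$ and $F$. Indeed, if $x(0)=\dots=x(n)=0$ the
answer is no; otherwise write $x=0^k1y$ and inspect $p_y$ on
$\{0,\dots,n\}\times\{0,\dots,v\}$. For $f\in\baire$ we have
\[
f=f_x\iff r_x\subseteq f\subseteq r_x\cup e_x ,
\]
so $\{(x,f)\setdef f=f_x\}$ is a $\Pi^0_1(F)$ subset of
$\cantor\times\baire$. Its projection $\mathcal E$ is $\Pi^0_1(F)$ because
$\cantor$ is compact. Explicitly, write this set of pairs as $[U]$ for a tree
$U$ computable from $F$. Then the tree
\[
T=\{t\in{}^{<\nat}\nat\setdef(\exists s\in{}^{\lh(t)}2)\;(s,t)\in U\}
\]
is computable from $F$, and $\mathcal E=[T]$ by K\H{o}nig's lemma.
\end{proof}

\begin{claim}\label{c.perfect}
$\mathcal E$ has no isolated points.
\end{claim}

\begin{proof}
Let $x\in\cantor$ and $N\in\nat$. By Claim~\ref{c.ed} it suffices to find
$x'\neq x$ with $f_{x'}\res N=f_x\res N$. As $\ell(n)\leq n$, this equation
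holds provided that $x'\res N=x\res N$ and $r_{x'}\res N=r_x\res N$.

If $x=\bar 0$, take $x'=0^N1\bar 0$; then $r_{x'}\res N=\emptyset$ by
\eqref{e.local}. If $x=0^k1y$, take $x'=0^k1y'$, where $y'$ differs from $y$
exactly at $\langle N,j\rangle$, and $j$ is so large that $x'\res N=x\res N$
and $B(y')\cap N=B(y)\cap N$. No digit $y(\langle n,v\rangle)$ with $n<N$ has
been changed. So $p_{y'}\res N=p_y\res N$, and $r_{x'}\res N=r_x\res N$ by
\eqref{e.local}.
\end{proof}

This completes the proof of Theorem~\ref{t.main}.

\section{Proof of the corollary}\label{s.cor}

\begin{proof}[Proof of Corollary~\ref{c.compact}]
Let $D=\{n\setdef F(n)<\infty\}$, and suppose first that $D$ is finite. The
members of a compact subset of $\NF$ take only finitely many values at each
$n$. Some $g\in\NF$ avoids these values at every $n\notin D$, so the subset
is not a medf.

Suppose next that $D$ is infinite and $\lim_{n\to\infty}F(n)=\infty$. Take
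$A=D$ in Section~\ref{s.main}. For every $x$ we then have
$f_x(n)<F(n)<\infty$ if $n\in D$, and $f_x(n)=e_x(n)<2^n$ if $n\notin D$.
Thus the closed set $\mathcal E$ lies in a product of finite sets, and is
compact.

It remains to treat the case that $m=\liminf_{n\to\infty}F(n)$ is finite. For
$k<m$ let $c_k(n)=k$ if $k<F(n)$, and $c_k(n)=0$ otherwise. Each $c_k$ is
computable from $F$ and eventually equal to $k$, and every $g\in\NF$ takes
some value $k<m$ infinitely often. So $\{c_k\setdef k<m\}$ is a finite
$\Pi^0_1(F)$ medf.
\end{proof}

\section{Questions}\label{s.q}

\begin{enumerate}[1.]
\item According to \cite[Section~4]{McDonald}, the computable members of
Schrittesser's family form a family which is maximal among the computable
functions. The branch used in Lemma~\ref{l.main}\ref{i.chain} is not obtained
effectively. Does $\mathcal E$ nevertheless have this property when $F$ is
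computable?

\item Can a partition into levels also shorten the construction of a Borel
maximal cofinitary group in \cite{HSgroup}?
\end{enumerate}

\end{document}
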